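\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Bose-Einstein correlations: what positivity leaves of the invariance group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The momentum distributions of identical particles are invariant under an infinite-dimensional group of phase transformations of the single-particle density matrix. It is shown that only quadratic phases survive if the emission function is non-negative and the measurable distribution of distances $\xi$ between emission points falls faster than every $\exp(-c\xi^{3/2})$. The distributions of up to three particles then determine all the homogeneity regions, odd cumulants included, up to a common inversion and a shift linear in momentum. The reconstruction is stable. For regions of bounded mean size, with tails lighter than every $\exp(-c\xi\ln\xi)$, the phase is at most cubic. Both thresholds are sharp. The smallest interaction region allowed by the data is found exactly, with and without positivity.
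\end{abstract}
\noindent PACS numbers 25.75.Gz, 13.65.+i\\
Bose-Einstein correlations, Wigner function, homogeneity regions.

\section{Introduction}

Bose-Einstein correlations are the main source of information about the region in which hadrons are produced. In the usual approximation \cite{WH}, the $n$-particle momentum distribution is a symmetrized product of elements of one density matrix $\rho(p_1;p_2)$. Measuring the distributions of one, two and three particles then amounts to measuring
\begin{equation}\label{data}
\Omega(p)=\rho(p;p),\qquad |\rho(p_1;p_2)|^2,\qquad \Re B(p_1,p_2,p_3),
\end{equation}
where $B=\rho(p_1;p_2)\rho(p_2;p_3)\rho(p_3;p_1)$. We call these three functions the \emph{data}. From them one would like to find the Wigner function
\begin{equation}
W(K,X)=\int\frac{d^dq}{(2\pi)^d}\,\rho(K+q/2;K-q/2)\,e^{iq\cdot X}.
\end{equation}
Its dependence on $X$ at fixed $K$ is the profile of the homogeneity region $K$.

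Bialas and Zalewski \cite{BZ} observed that no momentum distribution changes when $\rho$ is replaced by
\begin{equation}\label{group}
\rho_\phi(p_1;p_2)=e^{i[\phi(p_1)-\phi(p_2)]}\rho(p_1;p_2),
\end{equation}
whatever the real function $\phi$. They worked out the quadratic and the cubic phase as examples. Zalewski \cite{Z06} identified the full invariance group by adding complex conjugation, which inverts $X$. He then found how the group acts on the cumulants of the profiles, and concluded that the even cumulants are measurable and the odd ones are not \cite{Z08,Z09}. In these papers the function $\phi$ is fixed by supplying from a model the centres of all the homogeneity regions, or by excluding position-momentum correlations.

In \cite{BZ,Z08,Z09} the profiles are interpreted as probability distributions, but their positivity is not used to restrict $\phi$. The purpose of the present paper is to find this restriction. It turns out to be governed by a measurable quantity, the distribution of the separation $\xi$ of two emission points at given $K$.
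\begin{itemize}
\item If this distribution falls faster than every $\exp(-c|\xi|^{3/2})$, and $W\ge0$ fits the data, then the non-negative Wigner functions which fit the data are exactly
\begin{equation}\label{orbit}
W(K,\pm X+b+CK),
\end{equation}
where $b$ is a constant vector and $C$ a constant symmetric matrix. An arbitrary function is thus replaced by nine numbers for $d=3$, and by five for $d=2$.
\item If it falls faster than every $\exp(-c|\xi|\ln|\xi|)$ and its third absolute moment is bounded in $K$, then $\phi$ is at most cubic.
\item Both statements become false when ``every $c$'' is replaced by ``some $c$''.
\end{itemize}
Nothing is assumed about the rank of $\rho$, the shape of the profiles or the position-momentum correlations.

Some special cases are known. A pure state with $W\ge0$ is Gaussian \cite{Hud}. If the distribution of $\xi$ is exactly Gaussian, so is the profile, by Cram\'er's theorem \cite{LO}. A cubic phase applied to a mixed Gaussian state produces negative values \cite{BZ,MF}. On the other hand, a ratio of two characteristic functions can be the exponential of a polynomial of high degree \cite{Il}, so for general profiles positivity alone should not be expected to suffice. Our growth estimates use the classical methods of the theory of entire characteristic functions \cite{LO}.

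In Section 2 the problem is formulated and $\phi$ is shown to be entire. Its degree is bounded in Section 3. Stability is proved in Section 4, and the size of the interaction region is discussed in Section 5. The examples of Sections 6 and 7 show that the two thresholds are sharp. Section 8 contains the conclusions.

\section{Transformations connecting two non-negative emission functions}

As in \cite{BZ}, we consider models in which the emission function reduces to the Wigner function. The dimension $d$ is arbitrary. By a \emph{source} we mean a continuous, positive semidefinite kernel $\rho$ on $\mathbb R^d\times\mathbb R^d$, with $\Omega>0$ and $\int\Omega=1$, such that for every $K$
\begin{equation}\label{profile}
f_K(q)\equiv\frac{\rho(K+q/2;K-q/2)}{\Omega(K)}=\int e^{-iq\cdot X}\mu_K(dX),
\end{equation}
where the profile $\mu_K$ is a probability measure. This is the condition $W\ge0$. The complex conjugate $\rho^*$ of a source is a source with the same data.

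Let $D_K$ be the distribution of $\xi=X-X'$, with $X$ and $X'$ drawn independently from $\mu_K$. Its characteristic function is $|f_K|^2$. Hence $D_K$ is fixed by the one- and two-particle distributions; it is the object determined by imaging \cite{BD}. We say that the data satisfy the tail condition $T[g]$ if
\begin{equation}\label{tail}
\sup_{|K|\le L}\int e^{c\,g(|\xi|)}D_K(d\xi)<\infty\qquad\mbox{for all }c,L>0.
\end{equation}
For instance, take any mixture of Gaussian wave packets of a given width, with centres in a bounded region and with an arbitrary joint distribution of centres and mean momenta. Each $\mu_K$ is then a fixed Gaussian convoluted with a measure on that region. Such a mixture is a source, and $T[\xi^\alpha]$ holds for all $\alpha<2$.

\medskip
\noindent\textbf{(A)} \emph{Let two sources $\rho$, $\rho'$ have the same data, satisfying $T[\xi]$. Then $\rho'=\rho_\phi$ or $\rho'=(\rho^*)_\phi$, where $\phi$ is entire on $\mathbb C^d$ and real on $\mathbb R^d$.}
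\medskip

We show first that every source satisfying $T[\xi]$ is entire in both momenta. By L\'evy's continuity theorem $\mu_K$ is weakly continuous in $K$. For $K$ in a bounded set there is therefore a radius $a$ with $\mu_K(|X|\le a)\ge\frac12$. It follows that
\begin{equation}\label{expmom}
\int e^{t|X|}\mu_K(dX)\le2e^{ta}\int e^{t|\xi|}D_K(d\xi),\qquad t>0.
\end{equation}
Thus all the exponential moments of the profiles are locally bounded in $K$, and each $f_K$ is entire.

Analyticity in $K$ comes from positive semidefiniteness. Write $\rho(p_1;p_2)=\sum_kv_k(p_1)v_k^*(p_2)$, where $v:\mathbb R^d\to\ell^2$ is continuous. We localize $v$ with Ehrenpreis' cut-off functions \cite{Hor}. Given $L>0$ and an integer $N\ge1$, there is a smooth real $\chi$, equal to one for $|p|_\infty\le L$ and to zero for $|p|_\infty\ge3L$, with $|\partial_j^k\chi|\le(4N/L)^k$ for $0\le k\le2N$. (In each coordinate, convolute the indicator function of $[-2L,2L]$ with $2N$ normalized boxes of width $L/2N$ and with a narrow smooth bump.) Let $\hat v$ be the unitary Fourier transform of $\chi v$. Then
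\begin{equation}
\int\|\hat v(x)\|^2e^{-iq\cdot x}dx=\int\chi(K+q/2)\chi(K-q/2)\,\Omega(K)f_K(q)\,dK.
\end{equation}
Differentiate $2N$ times with respect to $q_j$ at $q=0$. For $k\le 2N$, the $k$-th derivative of either cut-off factor is at most $(2N/L)^k$. That of $f_K$ is at most $C_L(2N/L)^k$, by (\ref{expmom}) and $|X|^k\le(k/L)^ke^{L|X|}$. Here $C_L$ denotes constants independent of $N$ and $k$. The Leibniz rule gives
\begin{equation}
\int x_j^{2N}\|\hat v(x)\|^2dx\le C_L(6N/L)^{2N}.
\end{equation}
For a multi-index $\alpha$ of order $n$ choose $N=n+d$. The Schwarz inequality, applied separately for $|x|_\infty\le1$ and $|x|_\infty>1$, yields for $|p|_\infty<L$
\begin{equation}
\begin{split}
\|\partial^\alpha v(p)\|&\le\int|x|_\infty^n\|\hat v(x)\|dx\\
&\le C_L\left[1+\left(\frac{6(n+d)}{L}\right)^{n+d}\right]\le C'_L\,n!\left(\frac{17}{L}\right)^n,
\end{split}
\end{equation}
where we have used $6e<17$. The Taylor series of $v$ at the origin therefore converges to $v$ for $\sum_j|p_j|<L/17$. Since $L$ is arbitrary, $v$ is entire, and so is $\rho(z;w)=\sum_kv_k(z)[v_k(w^*)]^*$.

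We may now put $q=2iy$ in (\ref{profile}):
\begin{equation}\label{nozero}
\rho(K+iy;K-iy)=\Omega(K)\int e^{2y\cdot X}\mu_K(dX)>0.
\end{equation}
Thus $\rho(z;z^*)$ vanishes at no complex momentum $z$. All of this applies equally to $\rho'$.

Let us compare the two sources. For real momenta $B$ and $B'$ have the same modulus and the same real part, so $(B'-B)(B'-B^*)=0$. Both factors are real-analytic on $\mathbb R^{3d}$, so one of them vanishes identically. Replacing $\rho$ by $\rho^*$ if necessary, we have $B'=B$. The meromorphic function $u(z)=\rho'(z;0)/\rho(z;0)$ is regular and of modulus one in a small real ball $U$ around the origin. Putting $p_3=0$ in $B'=B$ we find
\begin{equation}\label{u}
u(z)=u(w)\,\frac{\rho'(z;w)}{\rho(z;w)}
\end{equation}
for $z,w\in U$. For each $w\in U$ this extends to an identity between meromorphic functions of $z$.

Fix any $z_0\in\mathbb C^d$. By (\ref{nozero}) the entire function $w\mapsto\rho(z_0;w)\rho'(z_0;w)$ is non-zero at $w=z_0^*$. It is therefore non-zero at some $w\in U$. With this $w$, formula (\ref{u}) shows that $u$ is holomorphic and non-zero near $z_0$. Hence $u=e^{i\phi}$, with $\phi$ entire and $\phi(0)=0$. The function $\phi$ is real on $U$ and so on $\mathbb R^d$. Continuing (\ref{u}) in $w$ gives $\rho'=\rho_\phi$, which proves (A).

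\section{The phase and the tails of the pair distribution}

We can now state the main result. Put $M_3(K)=\int|\xi|^3D_K(d\xi)$.

\medskip
\noindent\textbf{(B)} \emph{If the data satisfy $T[\xi^{3/2}]$, the phase in (A) is a polynomial of degree at most two. More generally, $T[\xi^{1+1/(2k)}]$ with an integer $k\ge1$ implies degree at most $2k$.}

\medskip
\noindent\textbf{(C)} \emph{If the data satisfy $T[\xi\ln(1+\xi)]$, and $M_3(K)=o(|K|^{k-2})$ as $|K|\to\infty$ with an integer $k\ge2$, the phase in (A) is a polynomial of degree at most $k$. In particular it is at most cubic if $M_3$ is bounded, and at most quadratic if $M_3\to0$.}
\medskip

Both statements follow from one inequality. We may assume that $\rho'=\rho_\phi$. Fix $K$ and a real unit vector $e$. Let $r_0(K)$ be the mean of $\mu_K$ and define
\begin{equation}
Z(\zeta)=\int e^{\zeta\,e\cdot(X-r_0(K))}\mu_K(dX),\qquad
\ell_K(t)=\ln\int e^{t|\xi|}D_K(d\xi).
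\end{equation}
Let $\tilde Z$ be the analogue of $Z$ for $\rho'$, centred at the mean of $\mu_K'$. Substituting $q=i\zeta e$ in (\ref{group}) and (\ref{profile}) one obtains $\tilde Z=Ze^{H}$, with the entire function
\begin{equation}\label{H}
H(\zeta)=\sum_{n=3,5,\ldots}h_n\zeta^n,\qquad
n!\,h_n=i^{n+1}2^{1-n}\partial_e^n\phi(K).
\end{equation}
Here $n!h_n$ is the change of the $n$-th cumulant of $e\cdot X$, as found in \cite{Z08}.

Positivity bounds $Z$ and $\tilde Z$ by the same measurable function. On the circle $|\zeta|=t$, with $s=\Re\zeta$, Jensen's inequality gives
\begin{equation}
|Z(\zeta)|\le Z(s)\le\iint e^{s\,e\cdot(X-X')}\mu_K(dX)\mu_K(dX')\le e^{\ell_K(t)},
\end{equation}
and likewise for $\tilde Z$. Since $\ln|Z|$ is subharmonic and $Z(0)=1$, its mean over the circle is non-negative. So $\ell_K(t)-\ln|Z|$ is a non-negative function on the circle with mean at most $\ell_K(t)$, and the same holds for $\ell_K(t)-\ln|\tilde Z|$. The difference of these two functions is $\Re H$. Hence the mean of $|\Re H|$ is at most $2\ell_K(t)$. From
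\[
h_nt^n=\frac1\pi\int_0^{2\pi}\Re H(te^{i\theta})\,e^{-in\theta}d\theta
\]
we get $|h_n|t^n\le4\ell_K(t)$, that is,
\begin{equation}\label{master}
|\partial_e^n\phi(K)|\le2^{n+1}\,n!\;\inf_{t>0}\frac{\ell_K(t)}{t^n},\qquad n=3,5,\ldots
\end{equation}
The right-hand side is determined by the one- and two-particle distributions.

To obtain (B), note that for every $c>0$
\[
t|\xi|\le c|\xi|^{1+1/(2k)}+c^{-2k}t^{2k+1},
\]
because either $t\le c|\xi|^{1/(2k)}$ or $|\xi|\le(t/c)^{2k}$. The tail condition then gives $\limsup_{t\to\infty}\ell_K(t)/t^{2k+1}\le c^{-2k}$. As $c$ is arbitrary, (\ref{master}) implies $\partial_e^{2k+1}\phi(K)=0$ for all $e$ and $K$. This is (B).

To obtain (C), use in the same way $t|\xi|\le c|\xi|\ln(1+|\xi|)+te^{t/c}$. It gives $\ell_K(t)\le C_ce^{2t/c}$ for $|K|\le1$. With $t=cn/2$, inequality (\ref{master}) yields
\begin{equation}
|\partial_e^n\phi(K)|\le2C_c(11/c)^n,\qquad|K|\le1,\quad n=3,5,\ldots
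\end{equation}
The even derivatives are controlled by Taylor's formula on the segment from $0$ to $e$:
\[
|\partial_e^{n+1}\phi(0)|\le2\sup_{|K|\le1}|\partial_e^n\phi|+\tfrac12\sup_{|K|\le1}|\partial_e^{n+2}\phi|.
\]
Since $c$ is arbitrary, $|\partial_e^n\phi(0)|^{1/n}\to0$. Thus $g(s)=\partial_e^3\phi(se)$ is an entire function of exponential type zero.

On the real axis $g$ is bounded by the data. By Jensen's inequality, the third cumulant of $e\cdot X$ has modulus at most $M_3(K)$ for either source. Formula (\ref{H}) then gives
\begin{equation}\label{third}
|\partial_e^3\phi(K)|\le8M_3(K),
\end{equation}
so that $g(s)=o(|s|^{k-2})$ for real $s$. Subtract from $g$ its Taylor terms of degree below $k-2$ and divide by $s^{k-2}$. The quotient is entire, of exponential type zero, and tends to zero along the real axis. An entire function of exponential type zero which is bounded on the real axis is constant \cite{Boas}, so the quotient vanishes. Hence $\phi(se)$ has degree at most $k$ in $s$ for every $e$. This is (C).

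Conversely, the phase $\phi(p)=b\cdot p+\frac12p\cdot Cp$ changes $W(K,X)$ into $W(K,X+b+CK)$ and always preserves positivity \cite{BZ}. Let $G_2$ be the group generated by these phases and by complex conjugation. We conclude that \emph{under $T[\xi^{3/2}]$ the sources which fit the data form exactly one orbit (\ref{orbit}) of $G_2$.}

All the odd cumulants of order three and higher are then measurable, up to one sign common to all orders and all $K$. Apart from this sign, the centres $r_0(K)$ are measurable up to $b+CK$. In the cubic case of (C) the cumulants of order five and higher remain measurable in the same sense, and the third cumulant is fixed up to a tensor independent of $K$.

The results also cover Wigner functions which become non-negative only after a Gaussian smearing in $X$, of any width $\sigma$. One applies them to $\rho\,e^{-\sigma^2q^2/2}$ and $\rho'e^{-\sigma^2q^2/2}$, with the tail condition imposed on the smeared data. These kernels are again positive semidefinite and again have equal data.

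\section{Stability of the reconstruction}

A fit is never exact, and two good fits may have quite different far tails. It is therefore important that the tail condition is needed only for the true source.

\medskip
\noindent\textbf{(D)} \emph{Let $\rho$ be a source satisfying $T[\xi^{3/2}]$. Let $\rho_n$ be arbitrary sources whose data converge to those of $\rho$, uniformly on bounded sets. Then there are $g_n\in G_2$ such that $g_n\rho_n\to\rho$ uniformly on bounded sets. In particular, every profile of $g_n\rho_n$ converges weakly to the corresponding profile of $\rho$.}
\medskip

The idea is that positivity bounds the third differences of the phase, even when no moments exist. Fix a closed cube $Q$ centred at the origin. Below, $\epsilon(t)$ denotes various functions which tend to zero with $t$ and depend neither on $n$ nor on the momenta in $Q$. On bounded sets the data are equicontinuous, and the $\Omega_n$ are bounded away from zero.

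There is a $\delta>0$ such that $|\rho_n|$ is bounded away from zero and $\Re B_n>0$ for all $n$, whenever the momenta lie in $Q$ at mutual distances at most $\delta$. For such momenta let $a_n(p,p')$ be the continuous argument of $\rho_n(p;p')$ which vanishes at $p=p'$. It is antisymmetric. The sum
\[
\Phi_n=a_n(p_1,p_2)+a_n(p_2,p_3)+a_n(p_3,p_1)
\]
is continuous on a convex set, has a positive cosine, and vanishes when two momenta coincide. Hence $|\Phi_n|=\arccos(\Re B_n/|B_n|)\le\epsilon(t)$, where $t$ is the shortest side of the triangle.

Choose an integer $J$ with $|p|/J\le\delta/2$ on $Q$, and put
\[
\theta_n(p)=\sum_{j=1}^Ja_n\big(jp/J,(j-1)p/J\big).
\]
For $|p-p'|\le\delta/2$, cut each of the $J$ quadrilaterals between the rays to $p$ and to $p'$ into two triangles. Each triangle has a side of length at most $|p-p'|$. Adding the $2J$ phases $\Phi_n$ gives
\begin{equation}\label{theta}
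|\theta_n(p)-\theta_n(p')-a_n(p,p')|\le\epsilon(|p-p'|).
\end{equation}

Now we use positivity. As $q\to0$, $|f_{n,K}(q)|^2\to1$ uniformly in $n$ and $K\in Q$, so the pair distributions are uniformly tight. Let $x_n(K)$ be a vector of coordinate medians of $\mu_{n,K}$. The symmetrization inequality $P(|X_j-x_{n,j}|\ge t)\le2P(|\xi_j|\ge t)$ shows that the profiles centred at $x_n(K)$ are uniformly tight as well. Thus $|f_{n,K}(q)e^{iq\cdot x_n(K)}-1|\le\epsilon(|q|)$. Taking the continuous argument and using (\ref{theta}), we find for small $q$
\begin{equation}
|\theta_n(K+q/2)-\theta_n(K-q/2)+q\cdot x_n(K)|\le\epsilon(|q|).
\end{equation}
Take the expression under the modulus at $3q$ and subtract three times its value at $q$. The unknown $x_n(K)$ cancels, and what remains is the third difference of $\theta_n$ with step $q$. Let $\omega_k(\theta,t)$ be the supremum of the moduli of the $k$-th differences of $\theta$ in $Q$ with steps of length at most $t$. We have shown that $\omega_3(\theta_n,t)\le\epsilon(t)$ for small $t$. Since $\omega_3(\theta,jt)\le j^3\omega_3(\theta,t)$ for integer $j$, it is also bounded uniformly in $n$ and $t$.

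We need two standard results of approximation theory. Whitney's theorem \cite{Bru} states that for a continuous $\theta$ on a cube there is a polynomial $\pi$ of total degree at most two with $\sup|\theta-\pi|\le C\sup_t\omega_3(\theta,t)$. Marchaud's inequality \cite{DL} states that on an interval of length $\Lambda$
\[
\omega_1(\theta,t)\le Ct\left[\int_t^\Lambda\frac{\omega_3(\theta,s)}{s^2}\,ds+\frac{\sup|\theta|}{\Lambda}\right].
\]
The first gives quadratic polynomials $\pi_n$ with $\theta_n-\pi_n$ uniformly bounded. The second, applied along the coordinate directions, shows that $\theta_n-\pi_n$ is equicontinuous. By (\ref{theta}),
\begin{equation}\label{pin}
|a_n(p,p')-\pi_n(p)+\pi_n(p')|\le\epsilon(|p-p'|).
\end{equation}
For the source $\tilde\rho_n=(\rho_n)_{-\pi_n}$ the vector function $v$ of Section 2 therefore obeys
\[
\|v(p)-v(p')\|^2=\Omega_n(p)+\Omega_n(p')-2\Re\tilde\rho_n(p;p')\le\epsilon(|p-p'|).
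\]
Thus the $\tilde\rho_n$ are equicontinuous on $Q\times Q$. The polynomials obtained from a larger cube also satisfy (\ref{pin}) on $Q$. They differ from $\pi_n$ by quadratic polynomials with uniformly bounded oscillation on $Q$, and hence with bounded non-constant coefficients. So the same $\tilde\rho_n$ are equicontinuous on every bounded set.

By the Arzel\`a-Ascoli theorem, each subsequence of $\tilde\rho_n$ has a further subsequence converging uniformly on bounded sets. The limit is positive semidefinite and has the data of $\rho$. By L\'evy's theorem it is a source, so by (B) it lies on the orbit of $\rho$. Each element of $G_2$ acts continuously. Therefore $\inf_{g\in G_2}\mathrm{dist}(g\rho_n,\rho)\to0$ in a metric for locally uniform convergence, which proves (D).

\section{The smallest interaction region allowed by the data}

In this section $\rho$ is any smooth density matrix with $\Omega>0$, and $\langle\cdot\rangle$ is the average over $K$ with weight $\Omega$. Let $R_H^2$ be the average of the variance of $X$ at fixed $K$, i.e.\ of the sum of the squared HBT radii. We assume that $R_H^2$, $\langle|r_0|^2\rangle$ and $\langle|K|^2\rangle$ are finite. According to \cite{BZ}, the variance of $X$ for the whole interaction region is
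\begin{equation}\label{size}
R_\phi^2=R_H^2+\langle|r_0-\nabla\phi|^2\rangle-|\langle r_0-\nabla\phi\rangle|^2.
\end{equation}
It was stated in \cite{BZ} that the minimum over $\phi$ is $R_H^2$. Zalewski \cite{Z06} noted that the equation $\nabla\phi=r_0$ requires the vanishing of
\[
F_{ij}=\partial_ir_{0j}-\partial_jr_{0i}.
\]
This field is accessible to experiment. As Heinz and Zhang showed \cite{HZ}, the phase of $B(K,K+a,K+b)$ is $\frac12\sum F_{ij}a_ib_j$ in lowest order. For analytic $\rho$ the data thus fix $F$ up to an overall sign. The minimum for arbitrary $F$ is as follows.

\medskip
\noindent\textbf{(E)} \emph{As $\phi$ runs over the smooth functions with $\langle|\nabla\phi|^2\rangle<\infty$, the values of $R_\phi^2$ fill the interval $[R_H^2+\Gamma,\infty)$, where}
\begin{equation}\label{Gamma}
\Gamma=\sup_\beta\int dK\left[\sum_{i,j}\beta_{ij}F_{ij}-\frac1\Omega\sum_i\Big(\sum_j\partial_j\beta_{ij}\Big)^2\right]
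\end{equation}
\emph{and $\beta_{ij}(K)$ is antisymmetric, smooth and of compact support. If $\rho$ is a source satisfying $T[\xi^{3/2}]$, the variances of the sources with the same data fill $[R_H^2+\Gamma_+,\infty)$, where}
\begin{equation}\label{Gplus}
\Gamma_+=\langle|r_0|^2\rangle-|\langle r_0\rangle|^2-\tr(C_0SC_0)\ge\Gamma.
\end{equation}
\emph{Here $S_{ij}=\mathrm{cov}(K_i,K_j)$, $E_{ij}=\mathrm{cov}(r_{0i},K_j)$, and $C_0$ is the symmetric solution of $C_0S+SC_0=E+E^T$.}
\medskip

The argument is an orthogonal projection, similar to the one used for maximally localized Wannier functions \cite{MV}. A linear term in $\phi$ can remove the last term of (\ref{size}) without changing $R_\phi^2$, so it is enough to minimize $\langle|r_0-\nabla\phi|^2\rangle$. In the space of vector fields with scalar product $\langle a\cdot b\rangle$, let $V$ be the closure of the fields $a^\beta_i=\Omega^{-1}\sum_j\partial_j\beta_{ij}$. A field is orthogonal to $V$ exactly when its curl vanishes as a distribution, i.e.\ when it is a gradient. Thus $r_0=a+\nabla\phi_0$ with $a\in V$.

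Since $\nabla\cdot(\Omega a)=0$, the function $\phi_0$ solves the elliptic equation $\nabla\cdot(\Omega\nabla\phi_0)=\nabla\cdot(\Omega r_0)$ and is smooth. The minimum is therefore attained, and equals
\[
\langle|a|^2\rangle=\sup_\beta\left[2\langle r_0\cdot a^\beta\rangle-\langle|a^\beta|^2\rangle\right].
\]
An integration by parts gives (\ref{Gamma}). For sources satisfying $T[\xi^{3/2}]$, (B) allows only $\nabla\phi=b+CK$, and inversion does not change the size. Then (\ref{size}) depends on $C$ through $\tr(CSC)-\tr\,C(E+E^T)$, and minimization over symmetric $C$ gives (\ref{Gplus}). In both cases all larger values are reached by adding to $\phi$ a multiple of $|p|^2$.

The correction can exceed $R_H^2$ by any factor. For $d=2$ and $\Omega\propto e^{-K^2/2\Delta^2}$ take
\[
f_K(q)=\exp\left[-\tfrac12R^2q^2-i\gamma(K_xq_y-K_yq_x)\right],\qquad\gamma=R^2-\frac1{4\Delta^2}>0.
\]
Apart from a positive factor for each momentum, $\rho$ equals $\exp(\gamma z_1^*z_2)$ with $z=p_x+ip_y$, so it is positive semidefinite. Here $r_0=\gamma(-K_y,K_x)$ lies in $V$, being the limit of $a^\beta$ for cut-offs of $\beta_{xy}=\gamma\Delta^2\Omega$. Hence $\Gamma=\Gamma_+=2\gamma^2\Delta^2$, while $R_H^2=2R^2$. For large $R\Delta$ the ratio grows as $R^2\Delta^2$.

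Positivity can raise the minimum further. When $F=0$ we have $\Gamma=0$, but $\Gamma_+>0$ unless $r_0$ is an affine function of $K$.

\section{Example I}

Both examples use density matrices of the form
\begin{equation}\label{packet}
\rho(p_1;p_2)=\sqrt{\Omega(p_1)\Omega(p_2)}\,f(q)=\Omega(K)\,e^{-q^2/8\Delta^2}f(q),
\end{equation}
where $\Omega\propto e^{-p^2/2\Delta^2}$ and $f$ is a real characteristic function. This is a mixture of Gaussian wave packets and hence a source. Its pair distribution does not depend on $K$. Since $\rho^*=\rho$, and $\rho\ne0$ near the diagonal, the matrix $\rho_\phi$ determines the phase in (A) up to a constant.

To show that the threshold in (C) is sharp, choose $\nu>0$ and
\begin{equation}\label{poisson}
\begin{split}
f(q)&=\exp\left[\nu\int_{|a|\le1}(e^{-ia\cdot q}-1)\,da\right],\\
\phi(p)&=\int_{|a|\le1}\kappa(a)\sin(2a\cdot p)\,da,
\end{split}
\end{equation}
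where $\kappa$ is any real, odd, continuous function with $|\kappa|\le\nu/2$. Using the oddness of $\kappa$ one finds
\begin{equation}
f(q)\,e^{i[\phi(p_1)-\phi(p_2)]}=\exp\int_{|a|\le1}(e^{-ia\cdot q}-1)\left[\nu-2\kappa(a)\cos(2a\cdot K)\right]da.
\end{equation}
The square bracket is non-negative. For every $K$ the right-hand side is therefore the characteristic function of a compound Poisson distribution, and $\rho_\phi$ is a source. These phases form an infinite-dimensional family. They are bounded and odd, so none except $\phi=0$ is a polynomial.

The separation $\xi$ is the sum of a Gaussian vector and of a Poisson number $n$ of steps of length at most one. The probability of $n$ is $\exp[-n\ln n+O(n)]$. Thus the integral (\ref{tail}) with $g=\xi\ln(1+\xi)$ is finite for small $c$, and $M_3$ is constant. We conclude that (C) fails if the tail condition is required only for some $c$.

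The same phases are allowed for the L\'evy-stable form $f=\exp(-|Rq|^\alpha)$ with $0<\alpha<2$. Its L\'evy density is proportional to $|a|^{-d-\alpha}$ and exceeds some $\nu>0$ on the unit ball. It is therefore the product of the function $f$ in (\ref{poisson}) and another characteristic function.

\section{Example II}

We now show that the exponent $3/2$ in (B) is sharp. We construct a real characteristic function $f_0$ of one variable, with tails of this order, such that $f_0(q)e^{itq^3}$ is a characteristic function for all real $|t|\le1$. Define
\begin{equation}
\begin{split}
h(q)&=\frac{M(-q^2)}{M(0)},\qquad M(\tau)=\int_1^\infty e^{\tau\lambda-\lambda^3}d\lambda,\\
G_t(q)&=\frac{\Ai(e^{i\pi/6}q^2)\Ai(e^{-i\pi/6}q^2)}{\Ai(0)^2}\,e^{itq^3},\qquad f_t=h^NG_t.
\end{split}
\end{equation}
The Airy functions compensate the growth of $e^{itq^3}$ along lines parallel to the real axis. The high power of $h$ makes one saddle point dominate the Fourier integral. We prove that for a large enough integer $N$ the Fourier transform of $f_t$ is positive everywhere. Write
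\[
q=iy+s,\qquad Y=1+|y|,\qquad\omega=Y\min(s^2,Y^2).
\]
The positive constants $c,C$ in (\ref{clt})--(\ref{dom}) do not depend on $y$, $s$, $t$ or $N$.

Consider $h$ first. The ratio $h(iy+s)/h(iy)$ is the characteristic function, in $s$, of $2\lambda y+\sqrt{2\lambda}\,z$. Here $z$ is a standard Gaussian variable and $\lambda\ge1$ is an independent variable with density proportional to $e^{y^2\lambda-\lambda^3}$. For $\lambda_0=|y|/\sqrt3\ge1$ this density is proportional to
\[
\exp[-(\lambda-\lambda_0)^2(\lambda+2\lambda_0)].
\]
This function is at most $\exp[-2\lambda_0(\lambda-\lambda_0)^2]$, and it is at least $e^{-4}$ on the interval $[\lambda_0,\lambda_0+\lambda_0^{-1/2}]$. Hence $\mathrm E|\lambda-\lambda_0|^3\le C\lambda_0^{-3/2}$. Using continuity for bounded $y$, we get for all $y$
\[
cY\le\mathrm E\lambda\le CY,\qquad\mathrm E|\lambda-\mathrm E\lambda|^3\le CY^{-3/2}.
\]
The variable $2\lambda y+\sqrt{2\lambda}\,z$ thus has mean $m(y)=2y\,\mathrm E\lambda$, variance $\sigma^2(y)$ between $cY$ and $CY$, and third absolute central moment at most $CY^{3/2}$. Consequently
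\begin{equation}\label{clt}
\frac{h(iy+s)}{h(iy)}=e^{-ism(y)}\left[1-\tfrac12\sigma^2(y)s^2+O(|s|^3Y^{3/2})\right].
\end{equation}
The lower bounds $\mathrm E\lambda\ge cY$ and $\lambda\ge1$ also give $(\ln M)'(\tau)\ge c(1+\sqrt{\max(\tau,0)})$. Since $|M(-q^2)|\le M(y^2-s^2)$, integration from $y^2-s^2$ to $y^2$ yields $\ln|h(iy)/h(iy+s)|\ge c[s^2+|y|\min(s^2,y^2)]$. Treating $|y|\le1$ and $|y|\ge1$ separately, we obtain
\begin{equation}\label{ridge}
|h(iy+s)|\le h(iy)\,e^{-c(s^2+\omega)}.
\end{equation}

Consider next $G_t$. The Airy function is entire, has only negative real zeros, and satisfies $|\Ai(z)|\le Ce^{C|z|^{3/2}}$. Moreover $\ln\Ai(z)=-\frac23z^{3/2}+O(\ln|z|)$ for large $z$, uniformly in any closed sector avoiding the negative axis \cite{AS}. It follows that $G_t(iy)>0$. The zeros of $G_t$ lie away from the origin, on the rays at an angle $\pi/12$ to the imaginary axis. For a small fixed $\eta>0$ the function $\ln G_t$ is therefore holomorphic, and bounded by $CY^3$, in the disc $|q-iy|\le2\eta Y$. Cauchy's estimates give
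\begin{equation}\label{Gloc}
\frac{G_t(iy+s)}{G_t(iy)}=e^{-isb(y)+O(Ys^2)}\qquad\mbox{for }|s|\le\eta Y,
\end{equation}
where $b(y)=d\ln G_t(iy)/dy$ is real and $|b(y)|\le CY^2$.

Near the positive real axis
\[
\ln|G_t(q)|\le-\tfrac{2\sqrt2}{3}\,\Re q^3+|\Im q^3|+O(\ln|q|).
\]
The Airy product is even, so $G_t$ is bounded in a narrow double sector around the real axis. Outside this sector $|q|\le C|y|$. Hence $|G_t(iy+s)|\le e^{CY^3}$ for all real $s$, while $G_t(iy)\ge e^{-CY^3}$. Using these bounds for $|s|\ge\eta Y$ and (\ref{Gloc}) for $|s|\le\eta Y$, we find $|G_t(iy+s)|\le G_t(iy)e^{C\omega}$. Together with (\ref{ridge}) this gives, for all large $N$,
\begin{equation}\label{dom}
\frac{|f_t(iy+s)|}{f_t(iy)}\le e^{-cN(s^2+\omega)}\le e^{-c\min(u^2,|u|)},\qquad u=s\sqrt{NY}.
\end{equation}

The transform $w_t(x)=\int f_t(q)e^{iqx}dq/2\pi$ is real, because $f_t(-q)=f_t^*(q)$ for real $q$. By (\ref{dom}) the contour can be shifted to any height $y$:
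\begin{equation}\label{saddle}
w_t(x)=\frac{e^{-xy}f_t(iy)}{2\pi\sqrt{NY}}\int e^{isx}\,\frac{f_t(iy+s)}{f_t(iy)}\,du.
\end{equation}
The mean $m(y)$ has the sign of $y$, and $|m(y)|\ge c|y|Y$. For large $N$ the continuous function $Nm(y)+b(y)$ therefore takes every real value. We choose $y$ so that it equals $x$.

Suppose that for arbitrarily large $N$ there were $x$ and $|t|\le1$ with $w_t(x)\le0$. Along a subsequence, $\sigma^2(y)/Y$ tends to some $\sigma_0^2>0$. By (\ref{clt}) and (\ref{Gloc}) the integrand of (\ref{saddle}) tends to $e^{-\sigma_0^2u^2/2}$ for each $u$. By (\ref{dom}) and dominated convergence the integral has a positive limit. This is a contradiction.

Thus for some fixed $N$ all the $w_t$ with $|t|\le1$ are positive. They are probability densities, since $f_t(0)=1$. Moreover $\int e^{xy}w_0(x)dx=f_0(iy)\le e^{C_NY^3}$. Chernoff's bound then shows that the probability of $|x|>a$ is at most $C'e^{-c'a^{3/2}}$.

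Now put $f(q)=f_0(q_x)$ in (\ref{packet}) and take $\phi(p)=4tp_x^3$. Then
\[
\phi(p_1)-\phi(p_2)=12tK_x^2q_x+tq_x^3.
\]
The first term shifts the profile and the second changes $w_0$ into $w_t$. Hence $\rho_\phi$ is a source for all $|t|\le1$, although the integral (\ref{tail}) with $g=\xi^{3/2}$ is finite for small $c$, uniformly in $K$. We conclude that (B) fails if the tail condition is required only for some $c$. It also fails if $3/2$ is replaced by any smaller exponent, and the cubic phase allowed in (C) does occur.

\section{Conclusions}

For non-negative emission functions, the ambiguity in the determination of the interaction region depends on the tails of the measurable pair distribution. When they fall faster than every $\exp(-c\xi^{3/2})$, the group of \cite{BZ,Z06} reduces to translations, inversion and shifts linear in momentum. The shapes of all the homogeneity regions, including their asymmetries, then follow from the distributions of up to three particles and depend continuously on them. For regions of bounded mean size the phase remains at most cubic up to the Poisson tail $\exp(-c\xi\ln\xi)$, where an infinite-dimensional ambiguity can reappear. The size of the whole region has no upper bound. Its exact lower bound is given by (\ref{Gamma}) without positivity and by (\ref{Gplus}) with it.

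These results have three limitations. They use exact positivity, and the negative values produced by a forbidden phase may be very small, as in the cubic example of \cite{BZ}. Statement (D) gives no rate of convergence. Finally, the tail conditions exclude exponential and power-law halos, such as those due to resonance decays; Example I shows that for heavy tails no general uniqueness statement of this kind is possible.

\end{document}
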